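\documentclass[a4paper,abstracton]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsthm,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Majority edge-colorings from lists of size two: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An edge-coloring is a majority edge-coloring if, at each vertex, no color is used more often than all the other colors together. Kalinowski, Pil\'sniak and Stawiski proved that a connected graph of any cardinality has such a coloring from all lists of size $2$ exactly when it has no vertex of odd degree and is not a finite graph of odd size. More generally, they showed that vertices of odd degree can be allowed, at the price of an excess of one edge at each of them. We give a short proof of both statements. It splits every vertex of infinite degree into vertices of degree $3$, and then needs only an Euler tour and compactness. The Unfriendly Partition Conjecture for line graphs follows.
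\end{abstract}

\section{Introduction}

Given an edge-coloring of a graph, a vertex $v$ is \emph{majority colored} if, for each color $\alpha$, the set of edges at $v$ with color $\alpha$ has cardinality at most that of the set of remaining edges at $v$. In a \emph{majority edge-coloring}, all vertices are majority colored. This notion is due to Bock, Kalinowski, Pardey, Pil\'sniak, Rautenbach and Wo\'zniak~\cite{BKPPRW}. Its vertex counterpart goes back to Lov\'asz~\cite{Lov} and is the subject of the Unfriendly Partition Conjecture, which we recall in Section~\ref{UPC}. For finite graphs and two colors, the following is known.

\begin{thm}\label{finite}{\rm (\cite{BKPPRW})}
A finite connected graph has a majority edge-coloring with two colors if and only if its size and all its degrees are even.
\end{thm}

Kalinowski, Pil\'sniak and Stawiski~\cite{KPS} extended Theorem~\ref{finite} to lists of size $2$ and graphs of any cardinality; see Theorems~\ref{2-list} and~\ref{main} below. Their proof, the only one we know of, removes maximal families of edge-disjoint double rays and rays. It treats the rayless remainder by transfinite induction on Schmidt's rank, and repairs the defects caused by finite Eulerian pieces of odd size by shifting colors along the rays and double rays.\footnote{This description and all numbered references to~\cite{KPS} concern its arXiv version, which is the one we have consulted.}

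In this note we give a proof that needs none of these steps. It rests on one observation: splitting each vertex of infinite degree into vertices of degree \emph{exactly three} does two jobs at once. First, a vertex of infinite degree is majority colored as soon as none of its triples of edges is monochromatic, so an excess of one edge at each new vertex does no harm. Second, the new vertices have odd degree, so the splitting cannot create a finite Eulerian component, which is the only possible obstruction.

The individual tools are not new. Coloring along an Euler tour is used in~\cite{BKPPRW,KPS}, and joining an extra vertex to all vertices of odd degree is a textbook device. Vertex splitting is standard for majority edge-colorings~\cite{BKPPRW,PP}. Closest to our argument is~\cite[Section~5]{KPS}, where vertices are split into vertices of degree $2$ or $3$, and a proper edge-coloring from lists of size $4$ is then obtained by compactness. Our contribution is to see that splitting into triples works with lists of size $2$.

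Section~\ref{aux} contains two lemmas on graphs with finite degrees. In Section~\ref{two} we deduce the theorems of~\cite{KPS} on lists of size $2$, and in Section~\ref{UPC} their consequence for line graphs.

\medskip

Our terminology follows~\cite{Diestel}. Graphs are simple and may have any cardinality, while multigraphs may have parallel edges. The \emph{size} of a graph is its number of edges, and a degree called even or odd is understood to be finite. The list of an edge $e$ is denoted by $L(e)$. A vertex of odd degree is \emph{almost majority colored} if some color appears at it on exactly one edge more than all the other colors together. We call an edge-coloring \emph{balanced} at a vertex $v$ of finite degree $d(v)$ if each color appears on at most $\lceil d(v)/2\rceil$ edges at $v$. For even $d(v)$, this says precisely that $v$ is majority colored. For odd $d(v)$, it says that $v$ is majority colored or almost majority colored.

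We work with the Axiom of Choice and rely on two classical results. By Euler's theorem, a finite connected multigraph with all degrees even has an \emph{Euler tour}, that is, a closed walk that traverses each edge exactly once. By Tychonoff's theorem, every product of finite discrete spaces is compact.

\section{Auxiliary results}\label{aux}

The first lemma is \cite[Lemma~4]{KPS}. It amounts to the $2$-choosability of even cycles~\cite{ERT}, and we include the usual argument for completeness.

\begin{lem}\label{even}
A finite connected graph whose size and degrees are all even has a majority edge-coloring from any lists of size $2$.
\end{lem}

\begin{proof}
Let $e_1,\ldots,e_m$ be the edges in the order of an Euler tour. It suffices to give distinct colors to cyclically consecutive edges, since the edges at each vertex then fall into pairs with distinct colors. If all lists are equal, alternate the two colors; this works because $m$ is even. Otherwise, start the tour so that $L(e_1)\neq L(e_m)$. Give $e_1$ a color from $L(e_1)\setminus L(e_m)$, and give each of $e_2,\ldots,e_m$ in turn a color from its list other than that of its predecessor.
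\end{proof}

\begin{lem}\label{locfin}
Let $H$ be a locally finite graph in which every finite component has a vertex of odd degree. Then, from any lists of size $2$, the graph $H$ has an edge-coloring that is balanced at every vertex.
\end{lem}

\begin{proof}
The colorings from the lists form the compact space $\prod_{e\in E(H)}L(e)$. Being balanced at a given vertex depends on finitely many edges, so it is a closed condition. Hence it suffices to find, for each finite set $S\subseteq V(H)$, a coloring that is balanced at all vertices of $S$.

Form a finite multigraph $M$ from $H[S]$ and a new vertex $z$ as follows. Replace each edge $uv$ of $H$ with $u\in S$ and $v\notin S$ by an edge $uz$ with the same list. For each $u\in S$ of odd degree in $H$, add one more edge $uz$, with an arbitrary list of size $2$. Every $u\in S$ has the even degree $2\lceil d_H(u)/2\rceil$ in $M$, so the degree of $z$ is even too, by the handshake lemma. Moreover, $M$ is connected, because a component of $M$ avoiding $z$ would be a finite component of $H$ with no vertex of odd degree.

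Follow an Euler tour of $M$ that starts and ends at $z$, and give each edge a color from its list other than that of the preceding edge; the color of the first edge is arbitrary. The tour passes through each $u\in S$ exactly $\lceil d_H(u)/2\rceil$ times, and each time it enters and leaves along edges of distinct colors. So no color appears at $u$ more than $\lceil d_H(u)/2\rceil$ times. Transfer the colors to the corresponding edges of $H$, and color the edges with no end in $S$ arbitrarily from their lists. This coloring is balanced at all vertices of $S$.
\end{proof}

\section{Lists of size 2}\label{two}

We can now prove the two theorems of Kalinowski, Pil\'sniak and Stawiski. Connectedness is left implicit in their statements, but it is needed, as two disjoint triangles show. For a disconnected graph, the theorems are to be applied to each component.

\begin{thm}\label{2-list}{\rm (\cite[Theorem~7]{KPS})}
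A connected graph $G$ of any cardinality has a majority edge-coloring from every assignment of lists of size $2$ if and only if $G$ has no vertex of odd degree and is not a finite graph of odd size.
\end{thm}

To see that the conditions are necessary, give every edge the list $\{1,2\}$. In a majority edge-coloring, the two colors appear equally often at each vertex of finite degree, so no degree is odd. If $G$ is finite, summing over the vertices shows that the two color classes have the same number of edges, so the size is even. Sufficiency is a special case of the main theorem.

\begin{thm}\label{main}{\rm (\cite[Theorem~8]{KPS})}
Let $G$ be a connected graph of any cardinality, other than a finite graph of odd size with all degrees even. Then, from any lists of size $2$, the graph $G$ has an edge-coloring in which every vertex of even or infinite degree is majority colored, and every vertex of odd degree is majority colored or almost majority colored.
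\end{thm}

\begin{proof}
If $G$ is finite with all degrees even, then its size is even and Lemma~\ref{even} applies. So assume that $G$ is infinite or has a vertex of odd degree.

For each vertex $v$ of infinite degree, partition the edges at $v$ into $d(v)$ triples, which is possible since $3\cdot d(v)=d(v)$. Replace $v$ by one new vertex for each triple, incident with just the three edges of that triple. The resulting graph $H$ is locally finite and has the same edges, with the same lists, as $G$.

A component of $H$ that contains a new vertex has a vertex of degree $3$. A component of $H$ that contains no new vertex is a component of $G$, hence is $G$ itself, and so it is infinite or has a vertex of odd degree. Therefore Lemma~\ref{locfin} gives an edge-coloring from the lists that is balanced at every vertex of $H$. We regard it as an edge-coloring of $G$.

A vertex of finite degree in $G$ has the same incident edges in $G$ as in $H$, so the coloring is balanced at it, as required. Now let $v$ have infinite degree, and let $\alpha$ be any color. Each of the $d(v)$ triples at $v$ contains at most $\lceil 3/2\rceil=2$ edges of color $\alpha$, and hence an edge of another color. Thus $d(v)$ edges at $v$ have a color other than $\alpha$, and $v$ is majority colored.
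\end{proof}

\section{Unfriendly partitions of line graphs}\label{UPC}

In a \emph{majority vertex-coloring}, the set of neighbors of each vertex $v$ that share its color has cardinality at most that of the set of its other neighbors. With two colors, such a coloring is called an \emph{unfriendly partition}. Every finite graph has one~\cite{Lov}, while some uncountable graphs do not~\cite{SM}. The Unfriendly Partition Conjecture asserts that every countable graph has one. It was confirmed for line graphs in~\cite{KPS}, in the following stronger form. We include the deduction from Theorem~\ref{main}, so that this result also has a complete proof here.

\begin{cor}{\rm (\cite[Theorem~13]{KPS})}
Every line graph has a majority vertex-coloring from any lists of size $2$. In particular, it has an unfriendly partition.
\end{cor}

\begin{proof}
Consider the line graph of a graph $G$, which we may assume to be connected. If $G$ is finite, we argue as in~\cite{Lov} and choose a coloring of the line graph from the lists with the fewest monochromatic edges. If a vertex shared its color with more than half of its neighbors, then switching it to the other color of its list would lower this number.

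If $G$ is infinite, color its edges by Theorem~\ref{main}, and let $e=uv$ have color $\alpha$. Among the edges at $u$ other than $e$, at most as many have color $\alpha$ as have other colors. For finite $d(u)$ this holds because $\lceil d(u)/2\rceil-1\leq (d(u)-1)/2$, and for infinite $d(u)$ because $u$ is majority colored. The same is true at $v$. These two sets of edges partition the neighborhood of $e$ in the line graph, so adding the two inequalities completes the proof.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BKPPRW}
F.~Bock, R.~Kalinowski, J.~Pardey, M.~Pil\'sniak, D.~Rautenbach and M.~Wo\'zniak.
Majority edge-colorings of graphs.
\emph{Electron. J. Combin.} 30(1):\#P1.42, 2023.

\bibitem{Diestel}
R.~Diestel.
\emph{Graph Theory}, 5th edition. Springer, 2017.

\bibitem{ERT}
P.~Erd\H{o}s, A.~L.~Rubin and H.~Taylor.
Choosability in graphs.
\emph{Congr. Numer.} 26:125--157, 1980.

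\bibitem{KPS}
R.~Kalinowski, M.~Pil\'sniak and M.~Stawiski.
List majority edge-colorings of graphs. arXiv:2312.00922, 2023.
Journal version: Unfriendly Partition Conjecture holds for line graphs.
\emph{Combinatorica} 45(1), article~3, 2025.

\bibitem{Lov}
L.~Lov\'asz.
On decomposition of graphs.
\emph{Studia Sci. Math. Hungar.} 1:237--238, 1966.

\bibitem{PP}
P.~P\k{e}ka{\l}a and J.~Przyby{\l}o.
On list extensions of the majority edge colourings.
\emph{Electron. J. Combin.} 32(4):\#P4.38, 2025.

\bibitem{SM}
S.~Shelah and E.~C.~Milner.
Graphs with no unfriendly partitions.
In \emph{A Tribute to Paul Erd\H{o}s}, pages 373--384. Cambridge University Press, 1990.

\end{thebibliography}

\end{document}
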